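\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vol}{\mathrm{vol}_g}
\newcommand{\sq}{\mathrm{sq}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\begin{document}

\title[Supersymmetric black holes in four dimensions]{Spinor squares and the uniqueness of supersymmetric black holes in four dimensions}
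\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every asymptotically flat supersymmetric black hole of four-dimensional ungauged $\mathcal N=2$ supergravity with vector multiplets is a multi-centre solution, determined by harmonic functions on $\R^3$ with one simple pole for each component of the horizon. The scalar manifold is arbitrary, and nothing is assumed about additional symmetries, the topology of the horizon, or the causal character of the supersymmetric Killing field away from infinity. The main step uses no field equation: we show that the complex-bilinear square of the Killing spinor vanishes only on the horizon, so that the Killing field is timelike outside it. In Einstein--Maxwell theory, this removes the timelike hypothesis from the uniqueness theorem of Chru\'sciel, Reall and Tod (Classical and Quantum Gravity, 2006). It also yields the equality case of the mass--charge inequality for initial data with trapped boundary.
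\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is the global classification of supersymmetric black holes in four dimensions. The local classification is known. A Killing spinor of ungauged $\mathcal N=2$ supergravity determines a causal Killing field $K$. For Einstein--Maxwell theory, Tod~\cite{Tod} proved that wherever $K$ is timelike the solution belongs to the family of Israel, Wilson and Perj\'es. For the theory with vector multiplets, Meessen and Ort\'in~\cite{MO} proved that wherever $K$ is timelike the solution is given by harmonic functions on a piece of $\R^3$, as in~\cite{BLS,Denef}. Black holes are obtained by \emph{choosing} these functions to be defined on all of $\R^3$ except for finitely many simple poles. This gives the Majumdar--Papapetrou spacetimes in the first case and the multi-centre solutions of Denef~\cite{Denef} in the second. The problem is whether there are any others.\medskip

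For Einstein--Maxwell theory the question goes back to Hartle and Hawking~\cite{HH}. Chru\'sciel, Reall and Tod~\cite{CRT} showed that there are no others \emph{provided that $K$ is timelike everywhere outside the horizon}, and left open whether this hypothesis can be dropped. It does not follow from the local equations, as Example~\ref{ex:wave} shows. In five dimensions it even fails for smooth asymptotically flat solutions~\cite{GW}. With vector multiplets, the only global classification known to us is that of Katona~\cite{Katona}, for the model obtained by reducing minimal five-dimensional supergravity on a circle.\medskip

Our method is taken from the work of Carmona Jim\'enez, Gil-Garc\'ia and Shahbazi~\cite{CGS} on generalized spin-c Killing spinors on Riemannian surfaces. They replace the spinor by its square, whose scalar part $c$ vanishes exactly where the algebraic type of the spinor degenerates. Closed one-forms built from the square give coordinates on $\{c\neq0\}$, holomorphicity controls the zeros of $c$, and these zeros are then identified with ends of $\{c\ne0\}$. We carry out this programme for a pair of Weyl spinors on a Lorentzian four-manifold, which we call a \emph{doublet}. Now $g(K,K)=-|c|^2$, and the squares provide three closed one-forms $X^1,X^2,X^3$. Their primitives define a map to $\R^3$ of degree one. The new observation is that, at a zero of $c$, this map is quasiregular on a suitable surface, so it must either branch or collapse that surface to a point. The degree forbids branching, and the collapsed surfaces turn out to be the components of the horizon.\medskip

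A \emph{Killing doublet} is a solution of the gravitino equation~\eqref{eq:killing}, with an arbitrary graviphoton and an arbitrary auxiliary $\mathrm U(1)$-connection. An \emph{exterior slice} is a spacelike hypersurface with vanishing first Betti number that runs from the horizon to an asymptotically flat end in which $K$ is uniformly timelike; see Definition~\ref{def:slice}. Our first main result involves no field equation.

\begin{thm}\label{thm:timelike}
Let $\Sigma$ be an exterior slice for a Killing doublet. Then $K$ is timelike at every interior point of $\Sigma$. The components of $\partial\Sigma$ are spheres, and a primitive $x\colon\Sigma\to\R^3$ of $(X^1,X^2,X^3)$ collapses them to distinct points $a_1,\dots,a_N$ and maps $\Int\Sigma$ diffeomorphically onto $\R^3\setminus\{a_1,\dots,a_N\}$.
\end{thm}

Our second main result solves the problem stated above. We write $\cV$ for the symplectic section of the special K\"ahler scalar manifold and $\langle\cdot,\cdot\rangle$ for the symplectic pairing; see Section~\ref{sec:vector}.

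\begin{thm}\label{thm:main}
Consider a smooth supersymmetric solution of ungauged $\mathcal N=2$ supergravity with any number of vector multiplets. Suppose that it contains an exterior slice $\Sigma$ along which the scalar fields converge at infinity. Then, in a neighbourhood of $\Int\Sigma$, it is the multi-centre solution over $\R^3\setminus\{a_1,\dots,a_N\}$ given by:
\begin{equation}\label{eq:multi}
\begin{gathered}
g=-|c|^2(\dd t+\omega)^2+|c|^{-2}|\dd x|^2,\qquad *\dd\omega=\langle\dd H,H\rangle,\\
H:=2\,\mathrm{Im}(\cV/c)=H_\infty+\sum_{j=1}^N\frac{\Gamma_j}{|x-a_j|},
\end{gathered}
\end{equation}
where the constant vectors $H_\infty$ and $\Gamma_j\ne0$ satisfy:
\begin{equation}\label{eq:denef}
\langle\Gamma_j,H_\infty\rangle+\sum_{i\neq j}\frac{\langle\Gamma_j,\Gamma_i\rangle}{|a_j-a_i|}=0,\qquad j=1,\dots,N.
\end{equation}
On the $j$-th component of $\partial\Sigma$ the scalar fields are constant and the metric is round, of radius $|\langle\Gamma_j,\cV\rangle|$. If $\partial\Sigma$ is empty, the solution is flat near $\Sigma$.
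\end{thm}

If $K$ is complete and $\Sigma$ is acausal, then~\eqref{eq:multi} holds for all $t\in\R$ and describes the whole region swept out by $\Int\Sigma$. Without vector multiplets we obtain the theorem of~\cite{CRT} with no timelike hypothesis.

\begin{cor}\label{cor:MP}
Let $\Sigma$ be an exterior slice in a supersymmetric solution of the Einstein--Maxwell equations. Up to a duality rotation, a neighbourhood of $\Int\Sigma$ is isomorphic to a neighbourhood of a graph over $\R^3\setminus\{a_1,\dots,a_N\}$ in a Majumdar--Papapetrou solution:
\begin{equation*}
g=-U^{-2}\dd t^2+U^2|\dd x|^2,\qquad U=1+\sum_{j=1}^N\frac{m_j}{|x-a_j|},\qquad m_j>0.
\end{equation*}
\end{cor}

Since the argument takes place on a single hypersurface, it also applies to the inequality between mass and charge of Gibbons, Hawking, Horowitz and Perry~\cite{GH,GHHP}. Theorem~\ref{thm:equality} shows that initial data with trapped boundary and non-zero charge attain equality only if they come from a Majumdar--Papapetrou solution. Earlier results on the equality case are in~\cite{CRT,KW}. In the uncharged case, level sets of closed spinor bilinears were used by Hirsch and Zhang~\cite{HZ}. We also recall a recent announcement by the same authors on the Einstein--Maxwell equality case, whose statement and method we have not been able to check. We therefore claim no priority for the Einstein--Maxwell statements. Our main contributions are Theorems~\ref{thm:timelike} and~\ref{thm:main}.

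\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|p{0.2\linewidth}|p{0.32\linewidth}|p{0.38\linewidth}|}
\hline
\textbf{Result}&\textbf{Setting}&\textbf{Conclusion}\\ \hline
Theorem~\ref{thm:timelike}&Gravitino equation alone.&$K$ is null only on the horizon.\\ \hline
Theorem~\ref{thm:main}&Arbitrary vector multiplets.&Black holes are multi-centre solutions.\\ \hline
Proposition~\ref{prop:hyper}&Hypermultiplets with non-positively curved target.&The hyperscalars are constant.\\ \hline
Corollary~\ref{cor:MP} and Theorem~\ref{thm:equality}&Einstein--Maxwell theory.&Only Majumdar--Papapetrou solutions occur.\\ \hline
\end{tabular}
\vspace{5pt}
\caption{The results, ordered by the equations that they use.}
\end{table}

Section~\ref{sec:pre} introduces doublets and their squares. Section~\ref{sec:null} determines the zero set of $c$ and closes with examples. Theorems~\ref{thm:timelike} and~\ref{thm:main} are proved in Section~\ref{sec:sugra}, and Section~\ref{sec:EM} treats Einstein--Maxwell theory.

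\section{Preliminaries}\label{sec:pre}

All objects are smooth, up to the boundary when there is one. Let $(M,g)$ be an oriented and time-oriented four-manifold of signature $(-,+,+,+)$ with a spin-c structure. Let $S$ be its bundle of Weyl spinors and $\cL=\Lambda^2S$ its characteristic Hermitian line bundle. A unitary connection on $\cL$ and the Levi-Civita connection define a connection $\nabla$ on $S$. There is a parallel isomorphism $S\otimes\bar S\cong T^*_\C M$, written $\alpha\otimes\bar\beta\mapsto\alpha\bar\beta$. For a frame $(o,\iota)$ of $S$ with $|o\wedge\iota|=1$, put:
\begin{equation*}
l=o\bar o,\qquad n=\iota\bar\iota,\qquad m=\iota\bar o.
\end{equation*}
We normalize the isomorphism so that $e^0=l+n$, $e^1+ie^2=2m$ and $e^3=l-n$ form an oriented orthonormal coframe, with $e^0$ positive on future vectors. Thus $g=4(m\bar m-ln)$.

\begin{definition}
A \emph{doublet} is a pair $\epsilon=(\epsilon_1,\epsilon_2)$ of sections of $S$ without common zeros. Its \emph{squares} $\sq(\epsilon)=(c,\kappa,X)$ are the section $c$ of $\cL$ and the real one-forms given by:
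\begin{equation*}
c=\epsilon_1\wedge\epsilon_2,\qquad\kappa=\epsilon_1\bar\epsilon_1+\epsilon_2\bar\epsilon_2,\qquad X^1+iX^2=2\epsilon_2\bar\epsilon_1,\qquad X^3=\epsilon_1\bar\epsilon_1-\epsilon_2\bar\epsilon_2.
\end{equation*}
We set $K:=-\kappa^\sharp$.
\end{definition}

Constant matrices in $\mathrm{SU}(2)$ act on doublets. They fix $c$ and $\kappa$ and rotate $X=(X^1,X^2,X^3)$. We refer to this action as a \emph{rotation} of the doublet.

\begin{lemma}\label{lem:algebra}
The vector field $K$ is nowhere zero, causal and future-directed, and:
\begin{gather}
|c|^2g=-\kappa\otimes\kappa+\sum_iX^i\otimes X^i,\qquad g(K,K)=-|c|^2,\qquad X^i(K)=0,\label{eq:metric}\\
X^1\wedge X^2\wedge X^3=|c|^2\,K\hook\vol.\label{eq:volume}
\end{gather}
If $c(p)=0$, then a rotation achieves $\epsilon_2(p)=0$, and $X=\nu\,\kappa$ at $p$ for a unit vector $\nu\in\R^3$.
\end{lemma}

\begin{proof}
For $\alpha\ne0$, the covector $\alpha\bar\alpha$ is null and positive on future timelike vectors, which gives the first claim. If $c\neq0$, then $|c|^{-1/2}\epsilon$ is a frame as above, so $|c|^{-1}(\kappa,X)$ is an oriented orthonormal coframe and the identities follow. They extend by continuity, since the pairs with $c\ne0$ are dense in $S_p\oplus S_p$. If $c(p)=0$, then $\epsilon_1(p)$ and $\epsilon_2(p)$ are linearly dependent. After a rotation, $\epsilon_2(p)=0$ and $X=(0,0,\kappa)$ at $p$.
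\end{proof}

\begin{definition}
A doublet is \emph{Killing} with respect to $\phi\in\Gamma(\mathrm{Sym}^2S)$ if, in two-spinor notation:
\begin{equation}\label{eq:killing}
\nabla_{AA'}\epsilon_{1B}=\phi_{AB}\,\bar\epsilon_{2A'},\qquad\nabla_{AA'}\epsilon_{2B}=-\phi_{AB}\,\bar\epsilon_{1A'}.
\end{equation}
We write this as $\hat\nabla\epsilon=0$, where $\hat\nabla$ is a real-linear connection on $S\oplus S$. The doublet is \emph{Killing along} a hypersurface $\Sigma$ if $\hat\nabla_Y\epsilon=0$ for all $Y\in T\Sigma$.
\end{definition}

On a connected manifold, a non-zero solution of~\eqref{eq:killing} has no zeros, so it is a doublet. We denote by $\cF$ the $\cL$-valued two-form $\phi_{AB}\varepsilon_{A'B'}$. The following computation is standard~\cite{Tod,MO}.

\begin{lemma}\label{lem:derivative}
For every doublet there are a one-form $\gamma$, a skew-symmetric tensor $\Phi$ and symmetric tensors $T^i$, real-linear in $\phi$ and quadratic in $\epsilon$, such that:
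\begin{equation}\label{eq:derivative}
\big(\nabla_Yc-\gamma(Y),\ \nabla_Y\kappa-\Phi(Y,\cdot),\ \nabla_YX^i-T^i(Y,\cdot)\big)=\dd\sq_\epsilon(\hat\nabla_Y\epsilon).
\end{equation}
The form $\gamma$ is a non-zero constant multiple of $K\hook\cF$. In particular, for a Killing doublet $K$ is a Killing field and $\dd X^i=0$. If the doublet is Killing along $\Sigma$, the pull-backs of the $X^i$ to $\Sigma$ are closed.
\end{lemma}

\begin{proof}
Inserting the right-hand sides of~\eqref{eq:killing} in the Leibniz rule gives:
\begin{align*}
\gamma_a&=\phi_{AB}\big(\epsilon_1^B\bar\epsilon_{1A'}+\epsilon_2^B\bar\epsilon_{2A'}\big),\\
\Phi_{ab}&=\phi_{AB}\big(\bar\epsilon_{2A'}\bar\epsilon_{1B'}-\bar\epsilon_{1A'}\bar\epsilon_{2B'}\big)+\text{c.c.},\\
T^3_{ab}&=\phi_{AB}\big(\bar\epsilon_{2A'}\bar\epsilon_{1B'}+\bar\epsilon_{1A'}\bar\epsilon_{2B'}\big)+\text{c.c.},\\
(T^1+iT^2)_{ab}&=2\bar\phi_{A'B'}\,\epsilon_{2A}\epsilon_{2B}-2\phi_{AB}\,\bar\epsilon_{1A'}\bar\epsilon_{1B'}.
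\end{align*}
The stated symmetries follow from $\phi_{AB}=\phi_{BA}$.
\end{proof}

\section{The null locus of a doublet}\label{sec:null}

In this section $\Sigma$ is a connected spacelike hypersurface with compact, possibly empty, boundary, and $\epsilon$ is a doublet defined along $\Sigma$. All forms are pulled back to $\Sigma$. Since $K$ is causal, $K\hook\vol$ is a volume form on $\Sigma$, and we use it to orient $\Sigma$. We assume only the following:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $X=\dd x$ for a map $x\colon\Sigma\to\R^3$.
\item Along $\partial\Sigma$ we have $c=0$, and $\kappa$ vanishes on $T\partial\Sigma$.
\item Outside a compact set, $\Sigma$ has coordinates $y\in\R^3$, $|y|>R_0$, in which the matrix $(\partial x^i/\partial y^j)$ tends to an invertible matrix $\mathsf A$ as $|y|\to\infty$.
\end{enumerate}
We call $Z:=\{c=0\}\subset\Sigma$ the \emph{null locus} and put $\Sigma^\circ:=\Sigma\setminus Z$. By~\eqref{eq:volume}, the Jacobian of $x$ is $|c|^2$. Hence $Z$ is the critical set of $x$, and it is compact by (A3). By (A2) and Lemma~\ref{lem:algebra}, the map $x$ is constant on each component of $\partial\Sigma$. Finally, $x=\mathsf Ay+o(|y|)$, so $x$ is proper.

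\subsection{Injectivity on the regular locus}

\begin{lemma}\label{lem:injective}
The restriction of $x$ to $\Sigma^\circ$ is injective.
\end{lemma}

\begin{proof}
Suppose that two points of $\Sigma^\circ$ have the same image. Since $x$ is a local diffeomorphism at both, an open set of values is attained at least twice. By Sard's theorem, this set contains a regular value $b$ outside the finite set $x(\partial\Sigma)$.

Let $\Sigma_R$ be the compact part of $\Sigma$ bounded by $\{|y|=R\}$, with $R$ large. The Jacobian is positive at every preimage of $b$, so the degree of $x|_{\Sigma_R}$ at $b$ is at least two. This degree is also the sum of the winding numbers about $b$ of the images of the boundary components. Those of $\partial\Sigma$ contribute zero, because $x$ is constant on them. The sphere $\{|y|=R\}$ contributes $\pm1$, because $x=\mathsf Ay+o(|y|)$. This is a contradiction.
\end{proof}

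\subsection{The local structure of the null locus}

We use two classical facts~\cite[\S3.10 and \S5.5]{AIM}. Let $f$ be a non-constant $C^1$ function on a disc in $\C$ with $|f_{\bar w}|\le\frac{\mathsf K-1}{\mathsf K+1}|f_w|$. Then $f=\varphi\circ\chi$, where $\chi$ is a $\mathsf K$-quasiconformal homeomorphism and $\varphi$ is holomorphic. Moreover, $\chi^{-1}$ is locally H\"older continuous with exponent $1/\mathsf K$.

\begin{prop}\label{prop:leaf}
Let $p\in Z$ and $a=x(p)$. Near $p$, the fibre $x^{-1}(a)$ is a smooth surface contained in $Z$. If $p\in\partial\Sigma$, this surface is $\partial\Sigma$.
\end{prop}

\begin{proof}
Rotate the doublet so that $\epsilon_2(p)=0$. Near $p$, complete $o:=\epsilon_1$ to a frame $(o,\iota)$ with $|o\wedge\iota|=1$, and trivialize $\cL$ by $o\wedge\iota$. Then $\epsilon_2=\lambda o+c\,\iota$, where the functions $\lambda$ and $c$ vanish at $p$, and:
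\begin{equation}\label{eq:frame}
\dd(x^1+ix^2)=2(\lambda\,l+c\,m),\qquad\dd x^3=(1-|\lambda|^2)\,l-\bar\lambda c\,m-\lambda\bar c\,\bar m-|c|^2n.
\end{equation}
At $p$ we have $\dd x^3=l$. This is non-zero on $T_p\Sigma$, since $l$ is null and $\Sigma$ is spacelike. If $p\in\partial\Sigma$, the level set of $x^3$ through $p$ is therefore $\partial\Sigma$ near $p$, and we are done.\medskip

Let $p$ be an interior point. Let $D$ be a small disc around $p$ in the level surface of $x^3$, and put $f:=(x^1+ix^2)|_D$. On $TD$, the second equation in~\eqref{eq:frame} can be solved for $l$. Substituting in the first, we find:
\begin{equation}\label{eq:beltrami}
(1-|\lambda|^2)\,\dd f=2\big(c\,m+\lambda^2\bar c\,\bar m+\lambda|c|^2n\big).
\end{equation}
On $T_pD$ we have $l=0$, hence $g=4m\bar m$. So $m\colon T_pD\to\C$ is an isomorphism, and there is a smooth complex coordinate $w$ on $D$, centred at $p$, with $\dd w=m$ at $p$. By~\eqref{eq:beltrami}, $|\dd f-2c\,\dd w|\le C|w||c|$. After shrinking $D$, we obtain:
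\begin{equation}\label{eq:qr}
|f_{\bar w}|\le\tfrac15|f_w|,\qquad|c|\le|f_w|\le3|c|.
\end{equation}

Suppose that $f$ is not constant. By~\eqref{eq:qr}, $f=\varphi\circ\chi$ as above, with $\mathsf K=3/2$ and $\chi(0)=0$. The H\"older estimate gives $|\chi(w)|\ge C^{-1}|w|^{3/2}$ near $0$. On the other hand, $f$ is smooth and $\dd f(0)=0$, so $f(w)-f(0)=O(|w|^2)$. This forces $\varphi'(0)=0$. Hence $f$ attains every value in a punctured neighbourhood of $f(0)$ at least twice. Choose such a value which is regular for $f$. By~\eqref{eq:qr}, its preimages lie in $\Sigma^\circ$. They have the same image under $x$, contrary to Lemma~\ref{lem:injective}.

Thus $f$ is constant, and $c=0$ on $D$ by~\eqref{eq:qr}. Since $x^{-1}(a)$ lies in a level set of $x^3$, it coincides with $D$ near $p$.
\end{proof}

It follows that $Z\cap x^{-1}(a)$ is a closed embedded surface for every $a\in x(Z)$. We call its connected components \emph{leaves}. The leaves partition $Z$, and each of them is either a component of $\partial\Sigma$ or contained in $\Int\Sigma$. At this stage there could be infinitely many.

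\subsection{Normal form along a leaf}

Let $L$ be a leaf and $a=x(L)$. By Lemma~\ref{lem:algebra}, $\dd x=\nu\,\kappa$ at the points of $L$, for a smooth map $\nu\colon L\to S^2$. Hence $\kappa$ vanishes on $TL$, although not on $T\Sigma$. We can therefore choose a collar $I\times L$, with coordinate $s\in I$, such that $L=\{s=0\}$ and $\dd s=\kappa$ along $L$. The interval $I$ is one-sided if $L\subset\partial\Sigma$. On the collar we write:
\begin{equation*}
x=a+s\,\xi,\qquad c=s\,\hat c,
\end{equation*}
where $\xi$ and $\hat c$ are smooth and $\xi|_L=\nu$.

\begin{lemma}\label{lem:holomorphic}
We have $\nu^*g_{S^2}=|\hat c|^2g|_L$, and $\nu$ is holomorphic for a suitable orientation of $L$.
\end{lemma}

\begin{proof}
Let $Y$ be a vector field on $L$, extended to the collar independently of $s$, and write $\kappa(Y)=s\beta$. Evaluate the first identity in~\eqref{eq:metric} on $(\partial_s,Y)$. The left-hand side is $O(s^2)$, and the terms of order $s$ on the right give:
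\begin{equation*}
\beta|_L=\nu\cdot\dd\nu(Y)=0.
\end{equation*}
Evaluating the same identity on $(Y,Y)$, the terms of order $s^2$ now give $|\hat c|^2g(Y,Y)=|\dd\nu(Y)|^2$. Finally, the terms of order $s^2$ in~\eqref{eq:volume} give:
\begin{equation*}
\dd s\wedge\nu^*\mathrm{vol}_{S^2}=|\hat c|^2\,K\hook\vol.
\end{equation*}
So $\nu$ is weakly conformal, and its Jacobian is non-negative for the orientation of $L$ determined by $\dd s$. These two conditions are the Cauchy--Riemann equations.
\end{proof}

\begin{prop}\label{prop:dichotomy}
Every leaf $L$ is of one of the following two types:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The section $c$ vanishes on a neighbourhood of $L$.
\item The map $\nu\colon L\to S^2$ is a diffeomorphism and $\hat c$ has no zeros on $L$. There is a neighbourhood $W$ of $L$ with $W\cap Z=L$ such that $x$ maps each component of $W\setminus L$ diffeomorphically onto a punctured ball centred at $a$.
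\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $\nu$ is constant. After a rotation, $\nu=(0,0,1)$, so that $\partial_sx^3=1$ on $L$. A neighbourhood of $L$ is then foliated by closed level surfaces of $x^3$. On each of them, by~\eqref{eq:volume}, the exact form $\dd x^1\wedge\dd x^2$ equals $|c|^2$ times an area form. Stokes' theorem gives $c=0$, so (i) holds.\medskip

Suppose now that $\nu$ is not constant. By Lemma~\ref{lem:holomorphic}, it is a branched covering of $S^2$ whose critical points are the zeros of $\hat c|_L$. Near $L$, define:
\begin{equation*}
\Psi=(\rho,\upsilon):=\big(s|\xi|,\ \xi/|\xi|\big)\in\R\times S^2,\qquad\text{so that}\qquad x=a+\rho\,\upsilon.
\end{equation*}
On $L$ we have $\Psi=(0,\nu)$ and $\dd\rho=\dd s$. Hence $\Psi$ is a local diffeomorphism at every regular point of $\nu$, onto one side of $\{0\}\times S^2$ if $L\subset\partial\Sigma$.

If $\nu$ had degree at least two, two regular points would have the same image. Disjoint neighbourhoods of them, on which $\hat c\ne0$, would contain points with the same value of $\Psi$ and with $s\neq0$. This contradicts Lemma~\ref{lem:injective}. Therefore $\nu$ is biholomorphic and $\hat c$ has no zeros on $L$. Since $L$ is compact, $\Psi$ maps a neighbourhood $W$ of $L$ diffeomorphically onto $I'\times S^2$ for a small interval $I'$ containing $0$. This proves (ii).
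\end{proof}

\subsection{The global structure}

\begin{thm}\label{thm:structure}
Assume \textup{(A1)--(A3)}. Then $Z=\partial\Sigma$. The components $L_1,\dots,L_N$ of $\partial\Sigma$ are spheres, the points $a_j=x(L_j)$ are distinct, and:
\begin{equation*}
x\colon\Int\Sigma\longrightarrow\R^3\setminus\{a_1,\dots,a_N\}
\end{equation*}
is a diffeomorphism. Moreover, $c_j:=c/|x-a_j|$ extends smoothly and without zeros to $L_j$, and $|c_j|^2g|_{L_j}$ is a round metric of radius one.
\end{thm}

\begin{proof}
Let $Z_0$ be the union of the leaves of type (i). A leaf of type (ii) contains no interior point of $Z$, so $Z_0$ is the interior of $Z$ in $\Sigma$. Each leaf of type (ii) is open in $Z$, so $Z_0$ is also closed. Since $\Sigma$ is connected and $Z\neq\Sigma$, we conclude that $Z_0$ is empty.

Thus all leaves are of type (ii). The two sides of an interior leaf would both cover a punctured ball around the same point, which Lemma~\ref{lem:injective} forbids. Hence $Z=\partial\Sigma$. For the same reason the points $a_j$ are distinct, and none of them belongs to the open set $x(\Int\Sigma)$. So $x$ is an injective local diffeomorphism from $\Int\Sigma$ to the connected set $\R^3\setminus\{a_1,\dots,a_N\}$. Its image is closed in this set, because $x$ is proper on $\Sigma$, and therefore it is onto.

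Finally, $c_j=\pm\hat c/|\xi|$ on a collar of $L_j$, so the last claims follow from Lemma~\ref{lem:holomorphic} and Proposition~\ref{prop:dichotomy}.
\end{proof}

\subsection{Explicit examples}

The first example is the model for a leaf of type (ii). The second shows that the branching excluded in Proposition~\ref{prop:leaf} does occur when (A3) is dropped, even for electrovacuum metrics.

\begin{example}
In ingoing coordinates, the extreme Reissner--Nordstr\"om metric of unit mass is:
\begin{equation*}
g=-\frac{\rho^2}{(1+\rho)^2}\,\dd v^2+2\,\dd v\,\dd\rho+(1+\rho)^2g_{S^2}.
\end{equation*}
Here $K=\partial_v$, $c=\rho/(1+\rho)$ and $x=\rho\,\upsilon$ with $\upsilon\in S^2$. The map $x$ collapses the horizon $\{\rho=0\}$ to the origin.
\end{example}

\begin{example}\label{ex:wave}
On $\R^2\times\C$, consider the homogeneous electromagnetic plane wave:
\begin{equation*}
g=-|\zeta|^2\dd t^2-2\,\dd t\,\dd u+|\dd\zeta|^2.
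\end{equation*}
Take a frame with $l=\dd u+\frac12|\zeta|^2\dd t$, $n=\frac12\dd t$ and $m=\frac12\dd\zeta$, and let $\epsilon=(o,\zeta\iota)$. Then:
\begin{equation*}
c=\zeta,\qquad K=\partial_t,\qquad x^1+ix^2=\tfrac12\zeta^2,\qquad x^3=u.
\end{equation*}
For $\zeta\neq0$, this is the Israel--Wilson--Perj\'es metric with potential $1/\zeta$ and $\omega=|\zeta|^{-2}\dd u$. The Killing field becomes null on the timelike surface $\{\zeta=0\}$, across which the metric is smooth. The map $x$ is a double cover branched along a line.
\end{example}

\section{Supersymmetric black holes and multi-centre solutions}\label{sec:sugra}

We now verify (A1)--(A3) for black holes, and then impose the field equations.

\subsection{Exterior slices}

Let $\Sigma$ be an embedded spacelike hypersurface, with future unit normal $\mathbf u$, induced metric $h$ and second fundamental form $k$.

\begin{definition}\label{def:slice}
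We call $\Sigma$ an \emph{exterior slice} for a doublet $\epsilon$ if it is connected and:
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item Its first Betti number vanishes.
\item Its boundary is compact, possibly empty, and $K$ is null and orthogonal to $\partial\Sigma$ along $\partial\Sigma$.
\item Outside a compact set it has coordinates $y\in\R^3$, $r:=|y|>R_0$, in which, for some $\tau>0$:
\begin{equation*}
h_{ij}-\delta_{ij}=O(r^{-\tau}),\qquad|\partial h|+|k|+|\phi|=O(r^{-1-\tau}),\qquad\liminf_{r\to\infty}|c|>0.
\end{equation*}
\end{enumerate}
\end{definition}

\begin{remark}
These are the usual properties of a slice that ends on a smooth event horizon. The field $K$ is tangent to the horizon, and a causal vector tangent to a null hypersurface is one of its null normals. This gives (E2). Condition (E1) is a weak form of topological censorship: under the null energy condition, a globally hyperbolic stationary domain of outer communications is simply connected~\cite{CW}.
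\end{remark}

\begin{lemma}\label{lem:asymptotic}
If $\epsilon$ is Killing along an exterior slice $\Sigma$, then \textup{(A1)--(A3)} hold, and $|c|$ has a finite non-zero limit at infinity.
\end{lemma}

\begin{proof}
Condition (A1) follows from Lemma~\ref{lem:derivative} and (E1), and (A2) is a restatement of (E2). Let $\mathbf v$ be the list of the components of $\kappa$ and $X^i$ in the frame $(\mathbf u,\partial_{y^j})$. Since $\kappa(\mathbf u)$ is a positive definite quadratic form in $\epsilon$, Lemma~\ref{lem:derivative} and the decay conditions give:
\begin{equation*}
|\partial\mathbf v|\le Cr^{-1-\tau}|\mathbf v|.
\end{equation*}
By Gronwall's inequality along rays, $\mathbf v$ is bounded. Thus $|\partial\mathbf v|=O(r^{-1-\tau})$, and $\mathbf v$ tends to a constant at infinity. By~\eqref{eq:volume}, the determinant of $(\partial x^i/\partial y^j)$ tends to $\pm\lim|c|^2\kappa(\mathbf u)$. This limit is non-zero, because $\kappa(\mathbf u)\ge|c|$.
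\end{proof}

Lemma~\ref{lem:asymptotic} and Theorem~\ref{thm:structure} prove Theorem~\ref{thm:timelike}. The proof only requires the doublet to be Killing along $\Sigma$.

\subsection{Vector multiplets}\label{sec:vector}

The theory with $n_v\geq0$ vector multiplets is specified by a projective special K\"ahler manifold $\mathcal M$ of complex dimension $n_v$. It carries a Hermitian line bundle $\cL_{\mathcal M}$, a flat real symplectic vector bundle $(\mathcal H,\langle\cdot,\cdot\rangle)$ of rank $2n_v+2$, and a section $\cV$ of $\mathcal H\otimes\cL_{\mathcal M}$ with $i\langle\cV,\bar\cV\rangle=1$. We need one standard property of special geometry~\cite{ACD}: in a flat trivialization of $\mathcal H$, the components of
\begin{equation}\label{eq:special}
(z,\ell)\longmapsto\mathrm{Im}\big(\cV(z)/\ell\big)
\end{equation}
are local coordinates on the complement of the zero section of $\cL_{\mathcal M}$.\medskip

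The bosonic fields are the metric $g$, the scalars $z\colon M\to\mathcal M$ and $n_v+1$ Maxwell fields. A solution is \emph{supersymmetric} if the gravitino and gaugino variations vanish for a non-zero parameter $\epsilon$. The gravitino equation is~\eqref{eq:killing}, where $\cL=z^*\cL_{\mathcal M}$ carries the K\"ahler connection and $\phi$ is a constant multiple of the graviphoton. We quote the local classification, with the normalization of~\cite{Denef}. The sign of $*\dd\omega$ depends on orientation conventions and plays no role below.

\begin{prop}[\cite{Tod,MO}]\label{prop:local}
On the open set of a supersymmetric solution where $c\neq0$, the field $K$ preserves all bosonic fields and $\cV/c$. In local coordinates with $K=\partial_t$ and $X=\dd x$, the function $H=2\,\mathrm{Im}(\cV/c)$ satisfies:
\begin{equation*}
g=-|c|^2(\dd t+\omega)^2+|c|^{-2}|\dd x|^2,\qquad\Delta H=0,\qquad*\dd\omega=\langle\dd H,H\rangle,
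\end{equation*}
where $\Delta$ and $*$ are Euclidean. The Maxwell fields are determined by $\cV/c$ and $\omega$. For $n_v=0$, these conclusions follow from~\eqref{eq:killing} and the source-free Maxwell equations alone.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:timelike}, Proposition~\ref{prop:local} applies at every point of $\Int\Sigma$, which $x$ identifies with $\Omega:=\R^3\setminus\{a_1,\dots,a_N\}$. Let $t$ be the parameter of the flow of $K$, starting from $\Sigma$. Then $(t,x)$ are coordinates on a neighbourhood of $\Int\Sigma$. If $K$ is complete and $\Sigma$ is acausal, no orbit meets $\Sigma$ twice, and these coordinates range over $\R\times\Omega$. The form $\omega$ is the pull-back of $|c|^{-2}\kappa$ to $\Int\Sigma$, so it is globally defined on $\Omega$. Since $\Sigma$ is simply connected, the flat bundle $z^*\mathcal H$ is trivial over it, and $H$ is a vector-valued harmonic function on $\Omega$.\medskip

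By Theorem~\ref{thm:structure}, the function:
\begin{equation}\label{eq:pole}
|x-a_j|\,H=2\,\mathrm{Im}(\cV/c_j)
\end{equation}
is smooth up to $L_j$. Hence $H=O(|x-a_j|^{-1})$ near $a_j$. Expanding in spherical harmonics, we find $H=\Gamma_j/|x-a_j|+H_j$, with $\Gamma_j$ constant and $H_j$ harmonic across $a_j$. At infinity $H$ is bounded, because $z$ converges and $|c|$ is bounded below. Liouville's theorem now gives~\eqref{eq:multi}.\medskip

The exact form $\dd\omega$ has zero integral over the sphere of radius $\rho$ around $a_j$. On this sphere:
\begin{equation*}
\langle\partial_\rho H,H\rangle=-\rho^{-2}\langle\Gamma_j,H_j(a_j)\rangle+O(\rho^{-1}).
\end{equation*}
Letting $\rho\to0$ yields $\langle\Gamma_j,H_j(a_j)\rangle=0$, which is~\eqref{eq:denef}.\medskip

On $L_j$, equation~\eqref{eq:pole} becomes $2\,\mathrm{Im}(\cV/c_j)=\Gamma_j$. Since~\eqref{eq:special} are local coordinates, $(z,c_j)$ is constant on $L_j$. Pairing with $\cV$ gives $|\langle\Gamma_j,\cV\rangle|=|c_j|^{-1}$. In particular $\Gamma_j\neq0$, and by Theorem~\ref{thm:structure} the sphere $L_j$ is round with this radius. If $N=0$, then $H$ is constant. Hence so is $(z,c)$, the form $\omega$ is closed, and $g$ is flat.
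\end{proof}

\begin{remark}
Equations~\eqref{eq:denef} are Denef's integrability conditions~\cite{Denef}, and the equation on $L_j$ is the attractor equation of~\cite{FKS}. Here both are derived from smoothness of the horizon, with no ansatz. We do not address which parameters $(H_\infty,\Gamma_j,a_j)$ produce a regular solution, a question that depends on $\mathcal M$.
\end{remark}

\subsection{Hypermultiplets}

Ungauged hypermultiplets add a harmonic map $q$ from $(M,g)$ to a quaternionic K\"ahler manifold $\mathcal Q$. Equation~\eqref{eq:killing} is then twisted by the pull-back of an $\mathrm{SU}(2)$-connection on $\mathcal Q$, and supersymmetry implies $\dd q(K)=0$~\cite{HMO}. The twist does not affect the equations for $c$ and $\kappa$, but the $X^i$ need no longer be closed. The next result applies in particular when $\mathcal Q$ is a symmetric space of non-compact type.

\begin{prop}\label{prop:hyper}
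Suppose that $\mathcal Q$ is complete and has non-positive sectional curvature. Let $\Sigma$ be a simply connected exterior slice in a supersymmetric solution, with $\dd q=O(r^{-1-\tau})$ and $\tau>1/2$. Then $q$ is constant near $\Sigma$, so the solution is one of the theory without hypermultiplets.
\end{prop}

\begin{proof}
Lift $q$ near $\Sigma$ to the universal cover of $\mathcal Q$. It has a limit $q_\infty$ at infinity, and we put $u:=\frac12\operatorname{dist}(q,q_\infty)^2$. The components of $\dd q$ are orthogonal to the causal vector $K$, so their Gram matrix is positive semidefinite. The Hessian comparison theorem therefore gives $\Box u\ge|\dd q|_g^2\ge0$.

Since $K$ is Killing and preserves $u$, the two-form $\eta=\nabla u\hook K\hook\vol$ satisfies $\dd\eta=(\Box u)\,K\hook\vol$. It vanishes on $\partial\Sigma$, where $K$, $\nabla u$ and $T\partial\Sigma$ all lie in $K^\perp$. As in Lemma~\ref{lem:asymptotic}, $K$ is bounded at infinity, so the integral of $\eta$ over a large sphere is $O(r^{1-2\tau})$. Stokes' theorem gives $|\dd q|_g^2=0$ on $\Sigma$.

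Thus $\dd q$ vanishes where $c\neq0$, and its components are proportional to $\kappa$ where $c=0$. In particular, $q$ has rank at most one, and the pulled-back $\mathrm{SU}(2)$-connection is flat on $\Sigma$. In a parallel gauge the doublet is Killing along $\Sigma$, so $c\neq0$ on $\Int\Sigma$ by Theorem~\ref{thm:timelike}. Hence $q$ is constant on $\Sigma$, and near it by $K$-invariance.
\end{proof}

\section{Einstein--Maxwell theory}\label{sec:EM}

In this section $n_v=0$, the bundle $\cL$ is trivial, and $\cF$ is a constant multiple of a chiral half of the Maxwell field. The source-free Maxwell equations read $\dd\cF=0$.

\subsection{Majumdar--Papapetrou solutions}

Once Theorem~\ref{thm:main} is known, the conclusion is reached as in~\cite{HH,CRT}. We include the short argument.

\begin{proof}[Proof of Corollary~\ref{cor:MP}]
In terms of $U:=1/c$, Theorem~\ref{thm:main} and Lemma~\ref{lem:asymptotic} give:
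\begin{equation*}
U=U_\infty+\sum_j\frac{m_j}{|x-a_j|},\qquad*\dd\omega=\pm2\,\mathrm{Im}(\bar U\dd U),
\end{equation*}
with $U_\infty,m_j\in\C\setminus\{0\}$. Since $U$ has no zeros on the simply connected set $\Omega$, we can write $U=|U|e^{i\vartheta}$. The vector field $V=|U|^2\nabla\vartheta$ is dual to $\pm\frac12\dd\omega$. It is therefore divergence-free, and has zero flux through every sphere.

On a sphere of small radius $\rho$ around $a_j$, we have $V=O(\rho^{-2})$ and $\vartheta=\mathrm{const}+O(\rho)$. On a sphere of large radius $\rho$, we have $V=O(\rho^{-2})$ and $\vartheta=\mathrm{const}+O(\rho^{-1})$. In both cases the flux of $\vartheta V$ tends to zero, and hence:
\begin{equation*}
\int_\Omega|U|^2|\nabla\vartheta|^2=\int_\Omega\operatorname{div}(\vartheta V)=0.
\end{equation*}
So $\vartheta$ is constant. After a duality rotation and a multiplication of $\epsilon$ by a constant, $U$ is positive and $U_\infty=1$. Then $m_j>0$. Moreover, $\omega$ is closed, hence exact, and it can be absorbed in $t$.
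\end{proof}

\subsection{Equality between mass and charge}

By \emph{charged initial data} we mean a tuple $(\Sigma,h,k,E,B)$ with the following properties. The three-manifold $\Sigma$ is connected and oriented, and is the union of a compact set and one end. In the end, $h$ and $k$ decay as in (E3) with $\tau>1/2$, and $E,B=O(r^{-2})$. The fields $E$ and $B$ are divergence-free. The non-electromagnetic energy and momentum densities are integrable and satisfy $\mu\ge|J|$. Each component of $\partial\Sigma$ is weakly trapped, in the sense that for one choice of sign:
\begin{equation*}
\theta:=\mathsf H\pm\operatorname{tr}_{\partial\Sigma}k\le0,
\end{equation*}
where $\mathsf H$ is the mean curvature for the normal pointing into $\Sigma$. We denote by $\mathsf P$ the ADM four-momentum, by $\mathsf m$ its Lorentzian length, and by $Q_E$ and $Q_B$ the total charges.\medskip

The data determine the bundle $S$ over $\Sigma$ and the connection $\hat\nabla$ in tangential directions. We use the spinorial mass estimate in the following form.

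\begin{prop}[{\cite{GH,GHHP}, \cite[\S11]{BC}}]\label{prop:witten}
For every constant doublet $\epsilon_\infty$ at infinity there is a smooth pair of spinors $\epsilon$ on $\Sigma$, asymptotic to $\epsilon_\infty$, such that $K$ is proportional to a null normal of $\partial\Sigma$ along $\partial\Sigma$, and:
\begin{equation}\label{eq:witten}
\int_\Sigma|\hat\nabla\epsilon|^2+\int_{\partial\Sigma}|\theta|\,|\epsilon|^2\le C\Big(-g(\mathsf P,K_\infty)+\mathrm{Re}(\bar{\mathsf Q}\,c_\infty)\Big).
\end{equation}
Here $C>0$ is a universal constant and $\mathsf Q$ is the complex charge, with $|\mathsf Q|^2=Q_E^2+Q_B^2$. In particular, $\mathsf P$ is zero or future causal, and $\mathsf m\ge|\mathsf Q|$.
\end{prop}

\begin{thm}\label{thm:equality}
Suppose that charged initial data satisfy $\mathsf m=|\mathsf Q|>0$. Up to a duality rotation, their restriction to $\Int\Sigma$ is induced on a spacelike graph in a Majumdar--Papapetrou solution, with one centre for each component of $\partial\Sigma$.
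\end{thm}

\begin{proof}
Choose $\epsilon_\infty$ with $K_\infty=\mathsf P/\mathsf m$ and $c_\infty=-\mathsf Q/\mathsf m$. The right-hand side of~\eqref{eq:witten} vanishes. Hence $\epsilon$ is a doublet which is Killing along $\Sigma$, and $\theta=0$. Condition (E2) holds by construction. The squares converge at infinity, by the Gronwall argument of Lemma~\ref{lem:asymptotic}, so $|c|\to1$ and (E3) holds.

If (E1) failed, $\Sigma$ would have a connected double cover, with two ends isometric to that of $\Sigma$. Cut off one of them along a large coordinate sphere. The result is a set of charged initial data with the same $\mathsf m$ and $\mathsf Q$, and with $\theta<0$ on the new boundary component. This contradicts the previous paragraph. Thus $\Sigma$ is an exterior slice, and $c\neq0$ on $\Int\Sigma$ by Lemma~\ref{lem:asymptotic} and Theorem~\ref{thm:structure}.\medskip

Next we construct the spacetime. Write $K=\mathsf N\mathbf u+Y$, with $\mathsf N>0$ and $Y$ tangent to $\Sigma$, and equip $\R\times\Sigma$ with the stationary metric:
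\begin{equation*}
g=-\mathsf N^2\dd t^2+h_{ij}(\dd y^i+Y^i\dd t)(\dd y^j+Y^j\dd t),
\end{equation*}
so that $K=\partial_t$. Since $\Phi$ is skew-symmetric, Lemma~\ref{lem:derivative} gives $\mathfrak L_Yh+2\mathsf Nk=0$, where $\mathfrak L$ is the Lie derivative. Hence the slices have second fundamental form $k$. Extend $\epsilon$ and $\phi$ independently of $t$. Then $\hat\nabla\epsilon=\dd t\otimes\sigma$ for a pair of spinors $\sigma$, and~\eqref{eq:derivative} becomes:
\begin{equation*}
\big(\dd c-\gamma,\ \nabla\kappa-\Phi,\ \nabla X^i-T^i\big)=\dd t\otimes(\dot c,\dot\kappa,\dot X^i),\qquad(\dot c,\dot\kappa,\dot X):=\dd\sq_\epsilon(\sigma).
\end{equation*}

We claim that $\sigma=0$. Both $\dd c$ and $\gamma$ vanish on $K$, so $\dot c=0$. The tensor $\dd t\otimes\dot\kappa$ is skew-symmetric, so $\dot\kappa=0$. The form $\dd X^i$ vanishes on the slices, and $K\hook\dd X^i=\mathfrak L_KX^i-\dd(X^i(K))=0$. Thus $\nabla X^i$ is symmetric, and $\dot X^i$ is a multiple of $\dd t$. Differentiating the algebraic identity $X^i(K)=0$ in the direction $\sigma$ gives $\dot X^i(K)=0$, so $\dot X^i=0$.

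Where $c\neq0$, we can write $\sigma=\mathsf a\epsilon$ for an endomorphism $\mathsf a$ of $S$. It is trace-free because $\dot c=0$. The corresponding infinitesimal Lorentz transformation annihilates the coframe $(\kappa,X)$, so $\mathsf a=0$. This proves the claim on a dense set, and hence everywhere.\medskip

Finally, $\dd\cF$ vanishes on the slices because $E$ and $B$ are divergence-free. Also $K\hook\dd\cF=-\dd(K\hook\cF)=0$, since $K\hook\cF$ is a constant multiple of $\dd c$. We have obtained a Killing doublet and a source-free Maxwell field on $\R\times\Sigma$. By the last sentence of Proposition~\ref{prop:local}, the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:MP} apply, and give the result.
\end{proof}

\end{document}
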